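\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\im}{Im}

\title{Drift, diffusion and recurrence on the Mucube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mucube is a triply periodic square-tiled surface in $\RR^3$. Oliveira, Ram\'irez, Sadanand and Shrestha characterized the directions in which its straight-line trajectories are periodic or, equivalently, bounded. We extend their theorem to a formula which gives, up to absolute constants, the diameter of every segment of every trajectory in every direction. We then answer the three questions in their paper. In a typical direction almost every trajectory is recurrent, every trajectory is nowhere dense, and the diffusion rate is $2/3$. In certain explicit irrational directions all trajectories diverge. In every direction, a trajectory is dense or nowhere dense. We also characterize the ergodic directions of quadratic irrational slope, count the periodic directions, and show that the Hausdorff dimension of the set of ergodic directions lies strictly between $0.788$ and $1$.
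\end{abstract}

\section{Introduction}

On a compact square-tiled surface, the straight-line flow is periodic in rational directions and uniquely ergodic in all others \cite{veech}. On an infinite periodic surface a trajectory may also escape, and one wants to know how far it travels and whether it comes back.

The \emph{Mucube} $M$ of Coxeter and Petrie \cite{coxeter} is the boundary of the set of points of $\RR^3$ that have at least two coordinates within $1/2$ of an even integer. It consists of tubes of four unit squares, one around each edge of the cubic lattice $\Lambda=(2\ZZ)^3$. The compact quotient $X=M/\Lambda$ and its translation cover were studied by Athreya--Lee \cite{AL} and Guti\'errez-Romo--Lee--Sanchez \cite{GLS}. Oliveira--Ram\'irez--Sadanand--Shrestha \cite{ORSS} studied the flow on $M$ itself. Let
\[
\Theta=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
A=\begin{bmatrix}1&4\\0&1\end{bmatrix},\quad
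B=\begin{bmatrix}5&-8\\2&-3\end{bmatrix},\quad H=\langle\Theta,A,B\rangle,
\]
and let $\Gamma$ be generated by $A$ and the $H$-conjugates of $\Theta$. Their main theorem says that a primitive vector of $\ZZ^2$ is a periodic direction exactly when it belongs to $\Gamma\cdot(1,0)$. They deduce that the projective image $\mathrm P\Gamma$ is the Veech group of $M$, and that the ergodic directions form a dense set of Hausdorff dimension greater than $0.68$. They ask about the typical trajectory, about divergent trajectories and the diffusion rate, and whether a trajectory can be somewhere dense without being dense \cite[Questions 1--3]{ORSS}.

\subsection{Main results}

Trajectories have unit speed and do not pass through cone points. A direction $(p,q)$ is measured in a face. It has slope $q/p$ and corresponds to the point $p/q$ on the boundary of the upper half plane $\HH$. Every symmetry of a face extends to a Euclidean symmetry of $M$, so we may and do take slopes in $[0,1]$ whenever continued fractions are involved.

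In Section~\ref{sec:drift} we check that
\[
\rho(\Theta)=-I,\qquad \rho(A)=\begin{bmatrix}1&2\\0&1\end{bmatrix},\qquad \rho(B)=B
\]
defines a homomorphism $\rho:H\to\SL_2(\ZZ)$, and that every primitive vector is $v=Nb$ with $N\in H$ and $b$ exactly one of $(1,0)$, $(1,1)$, $(2,1)$. We say that $v$ has \emph{type} $4$, $3$ or $2$, respectively. Up to sign, $h(v)=\rho(N)b$ depends only on $v$. The \emph{drift} $d(v)$ is the absolute value of the second coordinate of $h(v)$.

Given a slope $\xi=[0;a_1,a_2,\dots]$, rational or not, put $v_{-1}=(0,1)$, $v_0=(1,0)$, and
\[
v_{n+1}=a_{n+1}v_n+v_{n-1},\qquad D_n=d(v_{n-1})+d(v_n)+d(v_{n-1}+v_n).
\]
The symbols $\lesssim$ and $\asymp$ denote inequalities up to absolute constant factors.

\begin{theorem}[Size of trajectories in every direction]\label{thm:main}~
\begin{enumerate}
\item Let $v$ be primitive of type $m$. A trajectory in direction $v$ repeats itself after time $m|v|$, up to a translation. Apart from the order and signs of its coordinates, this translation is
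\[
2d(v)\,(2,0,0),\qquad 2d(v)\,(1,1,1),\qquad 2d(v)\,(1,1,0)
\]
for $m=4,3,2$, respectively.
\item Let $\gamma$ be any trajectory segment of any slope $\xi\in[0,1]$ and any length $T\ge1$. If $n$ is the largest index with $|v_n|\le T$, then the diameter of $\gamma$ in $\RR^3$ satisfies
\[
\diam\gamma\ \asymp\ \sum_{k=0}^nD_k+\frac{T}{|v_n|}\,d(v_n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We will see that $D_k\ge1$, and that $d(v)=0$ exactly when $v\in\Gamma\cdot(1,0)$. So \cite[Theorem 1.1]{ORSS} is the case in which the right-hand side stays bounded. Our proof does not use that theorem.
\end{remark}

A trajectory is \emph{recurrent} if it returns to every neighborhood of its starting point at arbitrarily large times. A direction is \emph{ergodic} if every measurable union of its trajectories is null or conull in $M$. The next three theorems answer the questions of \cite{ORSS}.

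\begin{theorem}[Typical directions]\label{thm:typical}
Outside a set of directions of Hausdorff dimension less than $1$,
\begin{enumerate}
\item almost every trajectory is recurrent, and
\item every trajectory is nowhere dense, so the direction is not ergodic.
\end{enumerate}
Moreover, in almost every direction, every trajectory $\gamma:[0,\infty)\to M$ satisfies
\begin{equation}\label{eq:rate}
\lim_{T\to\infty}\frac{\log\diam\gamma([0,T])}{\log T}=\frac23 .
\end{equation}
\end{theorem}

\begin{theorem}[Divergent directions]\label{thm:div}
There is a constant $a_*$ with the following property. Let $\xi=[0;1,1,a_3,a_4,\dots]$ be irrational, with $6\mid a_n$ for $n\ge3$ and $\liminf a_n\ge a_*$. Then $|\gamma(T)|\to\infty$ for every trajectory $\gamma:[0,\infty)\to M$ of slope $\xi$. An example is $\xi=[0;1,1,6,12,18,\dots]$.
\end{theorem}

\begin{theorem}[Dense or nowhere dense]\label{thm:dense}
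In every direction, every trajectory and every half-trajectory is either dense or nowhere dense.
\end{theorem}

After the rational slopes, the next class to consider is that of the quadratic irrationals. Here $\rho$ again gives a characterization. Recall that a point of $\partial\HH$ is a \emph{conical limit point} of $\Gamma$ if a geodesic ray toward it returns to a compact subset of $\Gamma\backslash\HH$ at arbitrarily large times.

\begin{theorem}[Ergodic directions]\label{thm:erg}~
\begin{enumerate}
\item Every conical limit point of $\Gamma$ is an ergodic direction.
\item Let $\xi\in(0,1)$ be a quadratic irrational, and let $N\in H$ be a hyperbolic element fixing the direction of slope $\xi$. This direction is ergodic if and only if $|\tr\rho(N)|=2$. Otherwise all its trajectories are nowhere dense.
\end{enumerate}
\end{theorem}

\begin{theorem}[Abundance of periodic and ergodic directions]\label{thm:count}
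Let $\delta$ be the critical exponent of $\Gamma$. There are $R^{2\delta+o(1)}$ periodic primitive vectors of length at most $R$, and
\[
0.788<\frac12+\frac1{2\sqrt3}\le\delta\le\dim_H\{\text{ergodic directions}\}<1 .
\]
\end{theorem}

\subsection{Related results on other surfaces}

The closest comparison is the periodic wind-tree model. Delecroix--Hubert--Leli\`evre \cite{DHL}, building on Zorich \cite{zorich}, identified its typical diffusion rate with a Lyapunov exponent, and Crovisier--Hubert--Lanneau--Pardo \cite{CHLP} studied non-generic rates. The number $2/3$ occurs in the Lyapunov spectrum computed in \cite{GLS}, so \eqref{eq:rate} is what the method of \cite{DHL} predicts. Those results concern exponents, whereas Theorem~\ref{thm:main} loses only a constant and has no exceptional directions. Delecroix \cite{del} constructed divergent wind-tree directions.

Avila--Hubert \cite{AH} proved typical recurrence for the wind-tree model. Their criterion needs a cylinder that is annihilated by a whole invariant subbundle of cohomology. For the Mucube this would mean $h(v)=0$, which never happens. We use a relation between screw motions instead.

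The idea that a contracted cohomology class prevents ergodicity and transitivity is due to Fr\k{a}czek--Ulcigrai \cite{FU}; see also \cite{FH,tum}. Proposition~\ref{prop:stable} is a version of it. Essential values and the Veech group were used to find ergodic directions by Hubert--Weiss \cite{HW}. Hooper \cite{hooper} and Beck--Chen--Yang \cite{BCY} treat special slopes on large classes of infinite surfaces. Theorem~\ref{thm:erg}(2) includes the case where the classes defining the cover are not expanded and yet no power of the pseudo-Anosov map lifts. Tumarkin \cite{tum} notes that the corresponding wind-tree case is open. Pardo \cite{pardo} used critical exponents of kernels of homological representations in wind-tree counting problems.

\subsection{Further remarks and questions}

We do not obtain a criterion for ergodicity, or for recurrence, that covers every direction. The obvious candidate for ergodicity is false.

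\begin{remark}
The matrix $N=B\Theta$ is hyperbolic and $\rho(N)=-B$, so its eigendirection $(3+2\sqrt6,3)$ is ergodic. No nonzero power of $N$ lies in $\Gamma$, so this direction is not a conical limit point of $\Gamma$.
\end{remark}

\begin{question}
Is the dimension of the set of ergodic directions strictly larger than $\delta$?
\end{question}

\subsection{Structure}

Part~\ref{part:one} proves Theorem~\ref{thm:main}. We encode trajectories as words in two rigid motions (Section~\ref{sec:motions}), compute drifts from traces (Section~\ref{sec:drift}), and renormalize (Sections~\ref{sec:words} and~\ref{sec:diam}). Part~\ref{part:two} treats the dynamics. Theorems~\ref{thm:div} and~\ref{thm:dense} are proved in Section~\ref{sec:top}, recurrence and ergodicity in Section~\ref{sec:rec}, and the remaining statements in Section~\ref{sec:period}.

\part{The Size of a Trajectory}\label{part:one}

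\section{The Mucube as a pair of rigid motions}\label{sec:motions}

Let $O$ be the rotation group of the cube and $G=\Lambda\rtimes O$. Parallel transport of a coordinate frame gives each face two frames, which differ by a half turn, and $G$ permutes the framed faces simply transitively \cite[\S3 and Lemma 4.2]{ORSS}. The framed faces form a connected translation surface $\widetilde M$, a branched double cover of $M$, and $\widetilde M/G=\RR^2/\ZZ^2$.

Move the origin to the center $(1,0,0)$ of a tube, and let $F$ be the face $[-\frac12,\frac12]^2\times\{\frac12\}$. Let $R_1,R_2$ be the positive quarter turns about the first two coordinate axes. For a row vector $\phi=(\alpha,\beta)\in\RR^2$, let the free group $\langle x,y\rangle$ act on $\RR^3$ by
\[
x(z)=R_1z-(\alpha,0,0),\qquad y(z)=R_2z+(-\alpha-\beta,\ \alpha,\ \alpha+\beta).
\]
A word $w$ then acts as
\begin{equation}\label{eq:cocycle}
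z\mapsto L(w)z+\alpha\,c_1(w)+\beta\,c_2(w),\qquad L(w)\in O,\quad c_1(w),c_2(w)\in\ZZ^3 .
\end{equation}

The Mucube corresponds to $\phi_0=(0,1)$. For this parameter $x$ and $y$ are the quarter turns that advance the two belts of four faces through $F$. We frame $F$ so that $xF$ and $yF$ are its right and upper neighbors. Record $x^{\pm1}$ or $y^{\pm1}$ whenever a trajectory crosses a vertical or horizontal edge. A trajectory that starts in $gF$ and has recorded the word $w$ is then in $gwF$. We call $w$ its \emph{cutting word}. The other values of $\phi$ will appear when we renormalize.

\section{The drift of a rational direction}\label{sec:drift}

The matrices $\Theta,A,B$ pair the sides of the ideal polygon with vertices $-1,1,2,3,\infty$. The cycle transformations at $\infty,1,2$ are the parabolics $A$, $\Theta A^{-1}B$, $B$. By Poincar\'e's polygon theorem, $\mathrm PH=\ZZ/2*\ZZ*\ZZ$ is a lattice of covolume $3\pi$, with these three cusps, of widths $4,3,2$ (compare \cite{AL}). In particular $\rho$ is well defined. Every Farey triangle is an $H$-translate of one of
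\begin{equation}\label{eq:triangles}
\{(1,0),(0,1),(1,1)\},\qquad\{(1,0),(1,1),(2,1)\},\qquad\{(1,0),(2,1),(3,1)\},
\end{equation}
where vectors are taken up to sign.

Similarly, $\rho(A)$ and $\rho(B)$ pair the sides of the ideal quadrilateral $1,2,3,\infty$, and freely generate the principal congruence subgroup of level two in $\PSL_2(\ZZ)$. Hence $\rho^{-1}(\pm I)$ is the normal closure of $\Theta$, and
\[
\Gamma=\{N\in H:\rho(N)\text{ is upper triangular}\}.
\]
So $d(v)$ is odd for types $2$ and $3$, and $d(v)=0$ exactly when $v\in\Gamma\cdot(1,0)$.

To compute translation lengths we use Fricke's trace identity, as in \cite{bowditch}, over the dual numbers $\RR[\eps]/(\eps^2)$; compare \cite{ovs}. The unit quaternions over this ring form a double cover of the group of rigid motions. A screw motion with angle $\theta$ and signed translation length $\ell$ has lifts of trace
\[
\pm\bigl(2\cos(\theta/2)-\eps\,\ell\sin(\theta/2)\bigr).
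\]
Choose the lifts of $x,y$ that reduce modulo $\eps$ to $(1+\mathbf i)/\sqrt2$ and $(1+\mathbf j)/\sqrt2$. By Nielsen's theorem, the primitive elements of $\langle x,y\rangle$ with a given abelianization $v$ are conjugate. Let $\tau_\phi(v)=\tau_\phi(-v)$ be their trace. Then
\begin{equation}\label{eq:fricke}
\tau_\phi(v+v')+\tau_\phi(v-v')=\tau_\phi(v)\tau_\phi(v')\qquad\text{if }\det(v,v')=\pm1 .
\end{equation}

\begin{lemma}\label{lem:equiv}
For each $N\in H$ there is a character $\chi:\ZZ^2\to\{\pm1\}$ such that $\tau_\phi(Nv)=\chi(v)\,\tau_{\phi\rho(N)}(v)$ for all $\phi$ and all primitive $v$.
\end{lemma}

\begin{proof}
The motion $xy$ turns by $2\pi/3$ about the direction $(1,1,1)$, and $xy(0)=(-2\alpha-\beta,-\alpha-\beta,\alpha)$. This gives the first row below, and \eqref{eq:fricke} gives the others:
\begin{align*}
\tau(1,0)&=\sqrt2+\tfrac{\eps\alpha}{\sqrt2},&
\tau(0,1)&=\sqrt2-\tfrac{\eps\alpha}{\sqrt2},&
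\tau(1,1)&=1+\eps(\alpha+\beta),\\
\tau(-1,1)&=1-\eps(\alpha+\beta),&
\tau(2,1)&=\sqrt2\,\eps(2\alpha+\beta),&
\tau(3,1)&=-1+\eps(3\alpha+\beta),\\
\tau(4,1)&=-\sqrt2+\tfrac{\eps\alpha}{\sqrt2},&
\tau(5,1)&=-1-\eps(3\alpha+\beta),&
\tau(5,2)&=-\sqrt2-\tfrac{\eps(5\alpha+2\beta)}{\sqrt2}.
\end{align*}
It suffices to treat the generators. Both sides of the claimed identity satisfy \eqref{eq:fricke}, so it suffices to compare them on one Farey triangle. For $\Theta$ and $A$, use the first triangle of \eqref{eq:triangles}, with $\chi=1$ and $\chi(p,q)=(-1)^q$, respectively. For $B$, use the second, with $\chi(p,q)=(-1)^p$. The table confirms each case.
\end{proof}

Taking $v=(1,0),(1,1),(2,1)$ in the lemma shows that $\pm h$ is well defined, and gives the following.

\begin{proposition}\label{prop:length}
Let $w$ be a primitive element with abelianization $v$. The order of $L(w)$ is the type of $v$. The length of the translation of $w$ along its axis is $\kappa\,|\phi h(v)|$, where $\kappa=1,\ 2/\sqrt3,\ \sqrt2$ for types $4,3,2$.
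\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
One period of the cutting sequence in direction $v$ is a primitive element $w$. For the parameter $\phi_0$, the motion $w^m$ is a translation along the axis of $w$, of length $4d(v)$, $2\sqrt3\,d(v)$ or $2\sqrt2\,d(v)$. An axis of order four is parallel to a coordinate axis, and one of order three to a long diagonal of the cube. For $m=2$ the translation lies in $\Lambda$ and has irrational length, so the axis is parallel to a face diagonal.
\end{proof}

\section{Renormalization of cutting sequences}\label{sec:words}

Fix $\xi=[0;a_1,a_2,\dots]$ and define
\[
W_{-1}=y,\qquad W_0=x,\qquad W_{n+1}=W_n^{a_{n+1}}W_{n-1}.
\]
The word $W_n$ has abelianization $v_n$ and length $|W_n|\asymp|v_n|$. We call $W_n$ and $W_{n-1}$ the \emph{letters of level $n$}. They form a basis of $\langle x,y\rangle$, so their linear parts generate $O$. For $n\ge1$ both begin with $W_{n-1}$.

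We recall the classical structure of cutting sequences \cite{series}. For every $n$, the cutting sequence of a line of slope $\xi$ missing $\ZZ^2$ is a concatenation of letters of level $n$. Consecutive letters $W_{n-1}$ are separated by $a_{n+1}$ or $a_{n+1}+1$ letters $W_n$. One passes to level $n+1$ by merging each $W_{n-1}$ with the $a_{n+1}$ letters before it. If the expansion ends at $a_n$, only $W_n$ occurs at level $n$. A \emph{word of level $n$} is a finite string of consecutive letters of level $n$ in such a sequence. The cutting word of any segment of slope $\xi$ is a word of level $0$, as a small perturbation shows.

Let $\Delta_n=\{v_{n-1},v_n,v_{n-1}+v_n\}$. Choose $N_n\in H$ carrying one of the triangles \eqref{eq:triangles} to $\Delta_n$, and put
\[
E_n=E_n(\phi)=\sum_{v\in\Delta_n}|\phi h(v)|,\qquad\text{so that } D_n=E_n(\phi_0).
\]
We have $h(0,1)=\pm(1,0)$ and $h(3,1)=\pm(3,1)$. Thus the values of $h$ on each Farey triangle include a basis of $\ZZ^2$. It follows that $D_n\ge1$ and
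\begin{equation}\label{eq:En}
E_n(\phi)\asymp|\phi\rho(N_n)|.
\end{equation}

\begin{lemma}\label{lem:fan}
We have $\|\rho(N_n^{-1}N_{n+1})\|\lesssim a_{n+1}$ and
\[
E_n+E_{n+1}\asymp E_n+a_{n+1}|\phi h(v_n)|.
\]
\end{lemma}

\begin{proof}
The triangles $\Delta_n$ and $\Delta_{n+1}$ are $a_{n+1}$ steps apart in the fan around $v_n$. So $N_{n+1}=N_n\Pi^jS$, where $\Pi$ generates the stabilizer of $b=N_n^{-1}v_n$, the matrices $\Pi$ and $S$ range over a finite set, and $j+1\asymp a_{n+1}$. Each of $A$, $\Theta A^{-1}B$, $B$ has a nontrivial parabolic image under $\rho$. Hence $\rho(\Pi)=\pm(I+h(b)\psi)$ for a nonzero row vector $\psi$ with $\psi h(b)=0$, and
\[
\phi\rho(N_n\Pi^j)=\pm\bigl(\phi\rho(N_n)\pm j\,(\phi h(v_n))\,\psi\bigr).
\]
Both claims follow, using \eqref{eq:En}.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $g,g'$ be rigid motions whose linear parts generate $O$. Up to conjugation by a translation, the pair is determined by these linear parts and the signed translation lengths $\ell_1,\ell_2,\ell_3$ of $g,g',gg'$. Some point is moved a distance $\lesssim\sum|\ell_i|$ by both $g$ and $g'$.
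\end{lemma}

\begin{proof}
The pairs with given linear parts form a vector space $\RR^6$, on which the $\ell_i$ are linear forms. Suppose all three vanish. Then $g,g'$ are rotations about non-parallel axes, and $gg'$ fixes a point $p$. Put $q=g'p=g^{-1}p$. Either $p=q$, or both axes lie in the plane bisecting $[p,q]$. In both cases the axes meet. So the common kernel of the $\ell_i$ consists of the pairs with a common fixed point. Adding an element of this kernel is the same as conjugating by a translation. Both claims follow, since there are finitely many possible linear parts.
\end{proof}

By Lemma~\ref{lem:pair} and Proposition~\ref{prop:length}, there are points $o_n$, with $o_0=0$, that are moved a distance $\lesssim E_n$ by both letters of level $n$. Let $\bt_n$ be the translation vector of $W_n$ along its axis. The distance from $o_n$ to this axis is $\lesssim E_n$, so for all $j$
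\begin{equation}\label{eq:power}
W_n^jo_n-o_n=j\,\bt_n+O(E_n),\qquad |\bt_n|\asymp|\phi h(v_n)|.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $m\le n$. Then $|o_n-o_m|\lesssim\sum_{k=m}^nE_k$. The same bound holds for $|wo_m-o_m|$ whenever $w$ is a word of level $m$ contained in a letter of level $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:power} and Lemma~\ref{lem:fan}, both $W_k$ and $W_{k+1}$ move both $o_k$ and $o_{k+1}$ a distance $\lesssim E_k+E_{k+1}$. Their linear parts have no common nonzero fixed vector, so $|o_{k+1}-o_k|\lesssim E_k+E_{k+1}$. This proves the first claim.

A proper prefix of level $m$ of a letter of level $n$ has the form $U=W_{n-1}^{b_{n-1}}\cdots W_m^{b_m}$ with $0\le b_k\le a_{k+1}$. Therefore
\[
|Uo_m-o_n|\le\sum_{k=m}^{n-1}\bigl(|W_k^{b_k}o_k-o_k|+|o_k-o_{k+1}|\bigr)\lesssim\sum_{k=m}^nE_k .
\]
By the first claim, the final bound also holds when $U$ is the whole letter. Finally, $w=U^{-1}U'$ for two prefixes, and $|wo_m-o_m|=|U'o_m-Uo_m|$.
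\end{proof}

\section{The diameter of a segment}\label{sec:diam}

For the lower bound we must show that the contributions of different levels add up. The key is to find a pure translation of the right size at every level, uniformly in the partial quotients.

\begin{proposition}\label{prop:translation}
There are absolute constants $K$ and $c>0$ with the following property. For all $\phi\ne0$, all $\xi$, and all $n\ge0$ for which $W_{n+K}$ is defined, $W_{n+K}$ contains a word of level $n$ that acts as a translation of length at least $cE_n(\phi)$.
\end{proposition}

\begin{proof}
Otherwise there is, for each $i$, a counterexample with $K=i$ and $c=1/i$. In each one, rescale so that $E_n=1$, move $o_n$ to the origin, and shift indices so that $n$ becomes $0$. Denote the resulting words and partial quotients by $W_k^{(i)}$ and $a_k^{(i)}$. After passing to a subsequence we may assume the following.
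\begin{itemize}
\item The motions $W_0^{(i)},W_{-1}^{(i)}$ have constant linear parts and converge to motions $V_0,V_{-1}$. These have no common fixed point, by Proposition~\ref{prop:length} and our normalization.
\item For each $k\geq 1$ there is $b_k\ge1$ such that $a_k^{(i)}-b_k$ is a non-negative multiple of $12$ for all large $i$.
\end{itemize}
Put $V_{k+1}=V_k^{b_{k+1}}V_{k-1}$. The order of every element of $O$ divides $12$. So $(W_{k-1}^{(i)})^{a_k^{(i)}-b_k}$ is a translation, and by assumption its length is less than $1/i$ for large $i$. By induction on $k$, it follows that $W_k^{(i)}\to V_k$, and that every prefix of $V_k$ is, as a motion, a limit of prefixes of $W_k^{(i)}$. Two prefixes of $W_k^{(i)}$ with the same linear part differ by a translation of length less than $1/i$. Hence two prefixes of the infinite word $V=\lim V_k$ with the same linear part are the same motion. Let $\mathcal P$ be the finite set of motions given by prefixes of $V$.

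Form the compact connected translation surface with one square for each $g\in O$, whose right and upper neighbors are $gL(V_0)$ and $gL(V_{-1})$. The word $V$ is the cutting sequence of a ray of irrational slope $[0;b_1,b_2,\dots]$ on this surface. The ray is dense, so it crosses every edge. Thus every element of $\mathcal P$ is represented by a prefix followed by $V_0$, and by one followed by $V_{-1}$. So $\mathcal PV_0\subset\mathcal P$ and $\mathcal PV_{-1}\subset\mathcal P$. Then $V_0$ and $V_{-1}$ generate a finite group, which has a fixed point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\phi=\phi_0$. For a word $w$, let $\wid(w)$ be the sum of the three side lengths of the smallest axis-parallel box containing the points $U(0)$, where $U$ runs over the prefixes of $w$. Since $O$ permutes the coordinate axes, the width of a subword is at most that of the word. Let $w$ be the cutting word of $\gamma$. As $T\ge1$, we have $\diam\gamma\asymp1+\wid(w)$.

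The word $w$ contains $O(1)$ letters $W_{n-1}$ at level $n$, by the choice of $n$. So every prefix of $w$ is a product of $O(1)$ pieces, each of which is either contained in a letter of level $n$ or equal to $W_n^j$ with $j\lesssim T/|v_n|$. The upper bound follows from Lemma~\ref{lem:upper} and \eqref{eq:power}.

For the lower bound, let $k\ge1$ and apply Proposition~\ref{prop:translation} at level $k$. It gives two prefixes of level $k$ of $W_{k+K}$ that differ by a translation of length at least $cD_k$. Inside $W_{k+K+1}$ both are followed by $W_{k-1}$. So the path of $W_{k+K+1}$ contains a copy of the path of $W_{k-1}$ together with its translate, and
\[
\wid(W_{k+K+1})\ge\wid(W_{k-1})+cD_k .
\]
Summing over $k$ gives $\sum_{1\le k<m-K}D_k\lesssim\wid(W_m)$. Since $|W_{k+2}|\ge2|W_k|$, either $n=O(1)$ or $w$ contains $W_m$ for some $m=n-O(1)$. As $D_0=1$, we obtain an absolute constant $K'$ such that
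\begin{equation}\label{eq:early}
\sum_{k=0}^{\max(0,n-K')}D_k\lesssim\diam\gamma .
\end{equation}
Put $m_k=a_{k+1}$ for $k<n$, and $m_n=T/|v_n|$. For each $k\le n$, the word $w$ contains $W_k^j$ for some $j\geq 0$ with $j+1\gtrsim m_k$. By \eqref{eq:power},
\begin{equation}\label{eq:late}
m_k\,d(v_k)\lesssim\diam\gamma+D_k .
\end{equation}
By Lemma~\ref{lem:fan}, $D_{k+1}\lesssim\diam\gamma+D_k$ for $k<n$. Using this at most $K'$ times extends \eqref{eq:early} to the sum over all $k\le n$. Then \eqref{eq:late} with $k=n$ bounds the remaining term.
\end{proof}

\part{Dynamics in Irrational Directions}\label{part:two}

\section{Divergent and nowhere dense trajectories}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Take $\phi=\phi_0$. The rotations $L(W_1)$ and $L(W_2)$ have orders $3$ and $2$, and axes $(1,1,1)$ and $(1,1,0)$. For $n\ge2$ the motion $W_n^{a_{n+1}}$ is the translation by $a_{n+1}\bt_n$, so these two linear parts alternate. The angle between the axes has cosine $\sqrt{2/3}$, and twice this angle has cosine $1/3$. Hence for $n\ge2$ and all $j$,
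\begin{equation}\label{eq:acute}
\langle L(W_{n-1})^j\bt_n,\bt_n\rangle\ge\tfrac13|\bt_n|^2 .
\end{equation}
Also $|\bt_{n+1}|\ge\sqrt{2/3}\,a_{n+1}|\bt_n|-|\bt_{n-1}|$ and $|\bt_2|>|\bt_1|$, so $|\bt_{n+1}|\ge3|\bt_n|$. On a Farey triangle with a vertex of type $2$, the three values of $h$ sum to zero for suitable signs. So $D_n\lesssim|\bt_n|+|\bt_{n-1}|$, and $\sum_{k\le n}D_k\lesssim|\bt_n|$.

Let $w$ be a long cutting word. Choose $n$ with $|W_{n+1}|\le2|w|<|W_{n+2}|$, and put $a=a_{n+1}$. Apart from pieces of letters of level $n$ at its two ends, $w$ is
\[
W_n^{m_0}W_{n-1}W_n^{m_1}\cdots W_{n-1}W_n^{m_r}.
\]
Since $|w|<|W_{n+2}|$, there is an index $i$ such that $m_j=a$ for all $0<j<r$ with $j\ne i$. Since $2|w|\ge|W_{n+1}|$, we have $\sum m_j\gtrsim(r+1)a$ if $a$ is large. Let $L_j$ be the linear part of the portion of the displayed word that precedes $W_n^{m_j}$. Because $L(W_n)$ fixes $\bt_n$ and $L(W_n)^a=I$, inequality \eqref{eq:acute} gives $\langle L_j\bt_n,L_i\bt_n\rangle\ge|\bt_n|^2/3$ for every $j$. By \eqref{eq:power} and Lemma~\ref{lem:upper},
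\[
|w(0)|\ge\Bigl|\sum_jm_jL_j\bt_n\Bigr|-C(r+1)|\bt_n|\ge(c\,a-C)(r+1)|\bt_n|
\]
with absolute constants $c,C>0$. If $a_*$ is large enough, this tends to infinity with $|w|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
A trajectory of rational slope projects into a closed curve on $\RR^2/\ZZ^2$, so it is nowhere dense. Let the slope be irrational, and remove the cone points from $\widetilde M$. If a trajectory is somewhere dense in $M$, then one of its two lifts $\ell$ is somewhere dense in $\widetilde M$. We show that $\ell$ is dense in $\widetilde M$.

The interior $\Omega$ of $\overline\ell$ is a nonempty union of trajectories. If $g\in G$ and $g\Omega$ meets $\Omega$, then $g\ell\subset\Omega$ and $\ell\subset g\Omega$, so $g\Omega=\Omega$. The image of $\Omega$ in the punctured torus is an open union of trajectories. All trajectories there are dense, so this image is the whole punctured torus. Thus the sets $g\Omega$ partition a connected surface into open sets, and there is only one of them.

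If a half of $\ell$ is somewhere dense, then its limit set is a closed union of trajectories with nonempty interior. This set meets $\ell$, so it contains $\overline\ell=\widetilde M$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $\xi$ be irrational, and suppose $\sum_nE_n(\phi)<\infty$ for some $\phi=(\alpha,\beta)\ne0$. Then $\alpha$ and $\beta$ are rationally independent, and every trajectory of slope $\xi$ is nowhere dense.
\end{proposition}

\begin{proof}
The numbers $E_n(\phi)$ are positive and tend to $0$, so $\alpha\ZZ+\beta\ZZ$ is not discrete. This proves the first claim. A word of level $m$ lies in two consecutive letters of some higher level. So if it acts as a translation, then \eqref{eq:cocycle} and Lemma~\ref{lem:upper} give
\[
|\alpha c_1(w)+\beta c_2(w)|\lesssim\sum_{k\ge m}E_k(\phi).
\]
If $c_2(w)=\pm(2,0,0)$, the left side is at least $\operatorname{dist}(2\beta,\alpha\ZZ)>0$. We can therefore fix $m$ such that no word of level $m$ acts on $M$ as the translation by $\pm(2,0,0)$.

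Whether a letter of level $m$ starts at a given place in a cutting sequence is decided by a bounded number of neighboring symbols. So there is a nonempty open set $\Omega\subset F$ such that a letter of level $m$ starts at the first crossing after each visit to $G\Omega$. No trajectory of $\widetilde M$ can then visit both $\Omega$ and $\Omega+(2,0,0)$. Hence none is dense, and by the preceding proof none is somewhere dense.
\end{proof}

\section{Recurrent and ergodic directions}\label{sec:rec}

\subsection{Two criteria}

The first lemma is the usual essential value argument, combined with the symmetry of $M$.

\begin{lemma}\label{lem:essential}
Fix an irrational direction, a nonzero $u\in\Lambda$, and $c>0$. Let $S_k\subset M$ be $\Lambda$-invariant sets whose images in $X$ have area at least $c$. Suppose there are area-preserving injections $\theta_k:S_k\to M$ that move each point along its trajectory, with $\sup_p|\theta_k(p)-p-u|\to0$. Then the direction is ergodic.
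\end{lemma}

\begin{proof}
Let $f$ be the indicator function of a measurable union of trajectories. By Lusin's theorem, in any bounded part of $M$ the area of the set of $p\in S_k$ with $f(\theta_kp)\ne f(p+u)$ tends to $0$. Also $f(\theta_kp)=f(p)$. So, given finitely many fundamental domains for $\Lambda$, the points of $X$ whose lifts to all these domains satisfy $f(p)=f(p+u)$ have area at least $c$. Passing to the limit, the same holds for the points all of whose lifts satisfy this equation. These points form a union of trajectories, which is conull because the direction is ergodic on $X$.

Thus $u$ preserves every such $f$ almost everywhere. The vectors of $\Lambda$ with this property form a subgroup. It is $O$-invariant because $G$ preserves the direction, and so it has finite index because $O$ acts irreducibly on $\RR^3$. Hence $f$ descends to a compact connected square-tiled surface, and is constant almost everywhere by \cite{veech}.
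\end{proof}

\begin{lemma}\label{lem:return}
Let $\xi$ be irrational, and let $l,C$ be constants. Suppose that for infinitely many $n$ we have $a_n,\dots,a_{n+l+1}\le C$, and $W_{n+l}$ contains a nonempty word $w_n$ of level $n$ that acts on $M$ as a translation $u_n$ with $|u_n|\le C$. If these $u_n$ are zero, then almost every trajectory is recurrent. If they are nonzero, then the direction is ergodic.
\end{lemma}

\begin{proof}
Inside $W_{n+l+1}$, a copy of $W_{n-1}$ starts at each end of $w_n$. So, starting anywhere in the first copy, the next $|w_n|$ symbols form a cyclic permutation of $w_n$. Since $|W_{n+l+1}|/|W_{n-1}|$ is bounded, these first copies take up a definite proportion of the time of a trajectory. By equidistribution on the torus, the set $Q_n$ of points of the unit square whose next $|w_n|$ symbols form a cyclic permutation of $w_n$ has area bounded below.

Write the abelianization of $w_n$ as $T_ne+\zeta_n$, where $e$ is the unit vector of slope $\xi$ and $\zeta_n\perp e$. It is a nonzero sum of boundedly many copies of $v_n$ and $v_{n-1}$, so $T_n\to\infty$ and $\zeta_n\to0$. Remove from $Q_n$ the points within $|\zeta_n|$ of the boundary of the square. In time $T_n$, a point with coordinates $z\in Q_n$ in a framed face then flows to the point $z-\zeta_n$ of a translate of that face. The translation is a vector of the orbit $Ou_n$.

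If $u_n=0$, every point of $\widetilde M$ over $\limsup Q_n$ is recurrent. The set of points of the torus with recurrent lifts is flow invariant and has positive area, so it is conull. If $u_n\ne0$, use only the faces $F+\Lambda$. Pass to a subsequence, and to subsets of $Q_n$ of area bounded below, on which the translation is a fixed vector $u$. Then Lemma~\ref{lem:essential} applies.
\end{proof}

\subsection{Recurrence}

\begin{proposition}\label{prop:rec}
Suppose that for infinitely many $n$ the vectors $v_{n-2},v_{n-1}$ have type $4$ and $a_n=\dots=a_{n+4}=4$. Then almost every trajectory of slope $\xi$ is recurrent.
\end{proposition}

\begin{proof}
For such $n$, the rotations $L=L(W_n)=L(W_{n-2})$ and $L(W_{n+1})=L(W_{n-1})$ are quarter turns about perpendicular axes. So $W_{n+1}^4$ is a translation by a vector $u$ with $u+Lu+L^2u+L^3u=0$. As rigid motions, therefore,
\[
W_{n+2}^4=(W_{n+1}^4W_n)^4=W_n^4 ,
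\]
however large the drifts may be. As a word, $W_{n+2}^4$ is a prefix of $W_{n+3}$ and has the form $W_n^4w_n$, where $w_n$ is a nonempty word of level $n$. Hence $w_n$ acts trivially, and Lemma~\ref{lem:return} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(1)]
Call $(L(W_{n-1}),L(W_n))$ the state at time $n$. There are finitely many states, and the state and the next partial quotient determine the next state. By \eqref{eq:triangles}, the Farey neighbors of any primitive vector include vectors of type $4$, and these recur periodically along its fan. So from any state, two suitable partial quotients followed by $4,4,4,4,4$ produce the pattern of Proposition~\ref{prop:rec}. We now build one block $\mathbf b$ that produces the pattern from every initial state. Go through the initial states in turn, each time appending the seven partial quotients needed for the state that the current block leads to.

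It remains to bound the dimension of the set of $\xi$ whose expansion contains $\mathbf b$ only finitely often. Fix the first $m$ partial quotients. Consider the continued fraction intervals $I$ given by $j$ further blocks of the length of $\mathbf b$, none equal to $\mathbf b$. Bounded distortion gives $\sum|I|\le(1-c)^j$ and $\sum|I|^{3/4}\le C^j$, with $c,C>0$ depending only on $\mathbf b$. By H\"older's inequality, $\sum|I|^\sigma\to0$ for some $\sigma<1$ depending only on $\mathbf b$. Taking a countable union over initial strings, the dimension is at most $\sigma$.
\end{proof}

\subsection{Ergodicity}

\begin{proof}[Proof of Theorem~\ref{thm:erg}(1)]
By \cite[Theorem 1.3]{ORSS}, every element of $\Gamma$ is, up to sign, the derivative of an affine automorphism $\psi$ of $M$. The automorphisms with derivative $\pm I$ permute the framed faces, so they form the group $G$. Hence $\psi$ normalizes $G$, and also its subgroup $\Lambda$ of elements with finite conjugacy class. The induced automorphism of $\Lambda$ normalizes $O$, so it is an isometry.

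We claim that for any two distinct directions $a,b$ there is a path in $M$, made of a segment parallel to $a$ followed by a segment parallel to $b$, that avoids the cone points and joins some point $p_0$ to $p_0+u$ with $0\ne u\in\Lambda$. One of the segments may be trivial. If $a$ is rational and not periodic, use Theorem~\ref{thm:main}(1). If $a$ is irrational, a trajectory in direction $a$ returns with bounded gaps to a short $b$-segment of $X$. The trajectory is unbounded, so it meets two different lifts of that segment, and the claim follows. If $b$ is not periodic, exchange the roles of $a$ and $b$ and reverse the path. If both are periodic, apply an affine automorphism to make $b$ the direction that circles the tubes. A trajectory in direction $a$ then follows a closed path without backtracking in the cubic lattice. Such a path contains two distinct parallel edges, and the corresponding tubes differ by an element of $\Lambda$. This proves the claim.

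Let the unit vector $e$ represent a conical limit point of $\Gamma$. Its slope is irrational. There are $t_k\to\infty$ and $\gamma_k\in\Gamma$ such that the bases
\[
(e_k,e_k')=\gamma_k^{-1}\bigl(\exp(t_k)\,e,\ \exp(-t_k)\,e^\perp\bigr)
\]
converge to a basis $(a,b)$. Take the path given by the claim. For all large $k$, and all $p$ in a fixed small disc $S$ around $p_0$, a nearby path with sides parallel to $e_k$ and $e_k'$ joins $p$ to $p+u$. The holonomy of the path in $X$ is $\pm I$, so the map sending $p$ to the corner of this path is affine with derivative $\operatorname{diag}(\pm1,1)$ in the basis $(e_k,e_k')$. Extend this map $\Lambda$-equivariantly to $S+\Lambda$, and conjugate it by an affine automorphism $\psi_k$ with derivative $\pm\gamma_k$. We obtain an area-preserving injection $\theta_k$ on $\psi_k(S+\Lambda)$ that moves points in direction $e$. It satisfies $|\theta_k(p)-p-u_k|=O(\exp(-t_k))$, where $u_k\in\Lambda$ and $|u_k|=|u|$. Along a subsequence $u_k$ is constant, and Lemma~\ref{lem:essential} applies.
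\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}(2)]
Replacing $N$ by $\pm N^j$ with $j\neq 0$ does not affect the condition on $\rho(N)$. The expansion of $\xi$ is eventually periodic. So we may fix $n\geq 1$ and $m\ge K+2$, with $K$ from Proposition~\ref{prop:translation}, such that for all $k\ge n-1$ we have $a_{k+m+1}=a_{k+1}$ and $Nv_k=v_{k+m}$. We may also assume that the lifts of $W_k$ and $W_{k+m}$ agree modulo $\eps$, since these reductions lie in a finite group. Then $E_{k+m}(\phi)=E_k(\phi\rho(N))$ for $k\ge n$. If $|\tr\rho(N)|>2$, apply Proposition~\ref{prop:stable} to the contracting left eigenvector of $\rho(N)$. All trajectories are then nowhere dense, which rules out ergodicity.

The group $\mathrm P\rho(H)$ has no elliptic elements. So in the remaining case we may assume $\rho(N)=I+Z$ with $Z^2=0$. If $\phi_0Z=0$, then $N\in\Gamma$ and part (1) applies. Suppose $\phi_0Z\ne0$. Proposition~\ref{prop:translation} gives prefixes $U,U'$ of level $n$ of $W_{n+K}$ such that $U'U^{-1}$ is a translation $u(\phi)$, linear in $\phi$, with $u(\phi_0Z)\ne0$. Let $U_j,U_j'$ be the same words written in the letters of level $n+jm$.

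The character in Lemma~\ref{lem:equiv} is trivial for $N$, because modulo $\eps$ the traces on $\Delta_n$ and $N\Delta_n$ agree, and at least two of them are nonzero. By Lemma~\ref{lem:pair}, the letters of level $n+jm$ for the parameter $\phi_0$ are therefore conjugate, by a translation, to the letters of level $n$ for the parameter $\phi_0\rho(N)^j=\phi_0+j\phi_0Z$. So $U_j'U_j^{-1}$ acts on $M$ as the translation $u_j=u(\phi_0)+j\,u(\phi_0Z)$.

The words $U_j$ and $U_j'$ are each followed by $W_{n+jm-1}$ inside $W_{n+(j+1)m-1}$. Hence
\[
U'_{j+12}U_{j+11}\cdots U_{j+1}U_j\qquad\text{and}\qquad U_{j+12}U_{j+11}\cdots U_{j+1}U_j'
\]
are prefixes of level $n+jm$ of $W_{n+(j+13)m}$. Since $L(U)^{12}=I$, they differ by the translation $u_{j+12}-u_j=12\,u(\phi_0Z)$. This is nonzero and independent of $j$, so Lemma~\ref{lem:return} gives ergodicity.
\end{proof}

\section{The period map and the exponent $2/3$}\label{sec:period}

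Let $r_0,r_1,r_2,r_3$ be the reflections in the sides $(\infty,i)$, $(i,1)$, $(1,2)$, $(2,\infty)$ of the hyperbolic quadrilateral with vertices $\infty,i,1,2$. Then $\Theta=r_0r_1$, $A=r_3r_0$ and $B=r_3r_2$. Map this quadrilateral conformally onto the ideal triangle $\infty,1,2$, fixing those three points. By Schwarz reflection we obtain a holomorphic map $P:\HH\to\HH$ that commutes with $r_2,r_3$ and intertwines both $r_0$ and $r_1$ with $z\mapsto2-\bar z$. Thus
\[
P(Nz)=\rho(N)P(z)\qquad(N\in H),
\]
and $P$ induces a conformal isomorphism $\mathcal N\backslash\HH\to\HH$, where $\mathcal N=\rho^{-1}(\pm I)$. The hyperbolic Jacobian $J$ of $P$ is $H$-invariant, and $J\le1$ by the Schwarz lemma. The quadrilateral has area $3\pi/2$ and the triangle has area $\pi$, so the mean of $J$ is $2/3$.

\subsection{Typical directions}

The next proof follows the Laplacian method of Kontsevich and Forni \cite{forni}, applied to exponential moments.

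\begin{proposition}\label{prop:LD}
For every $\eta>0$ there is $\sigma<1$ such that $\sum\|N\|^{-2\sigma}<\infty$, where the sum is over those $N\in H$ that fail to satisfy
\begin{equation}\label{eq:good}
\|N\|^{2/3-\eta}\le\|\rho(N)\|\le\|N\|^{2/3+\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\nabla^2$ for the hyperbolic Laplacian and $\operatorname{dist}$ for hyperbolic distance. The function $f(z)=2\log\cosh\bigl(\frac12\operatorname{dist}(P(i),P(z))\bigr)$ satisfies $\nabla^2f=J$ and $|\nabla f|\le1$.

Let $H'$ be a torsion-free subgroup of finite index in $\mathrm PH$. We construct a function $g$ on $H'\backslash\HH$ with bounded gradient and $\nabla^2g=J-\frac23$. For each cusp, choose coordinates in the source and target of $P$ so that its parabolic and the $\rho$-image of that parabolic both fix $\infty$. Then $\frac23\log\im z-\log\im P(z)$ is a solution with bounded gradient in the cusp. Extend these local solutions to a smooth function $g_0$. The function $J-\frac23-\nabla^2g_0$ has compact support. Its integral is zero, because the flux of $g_0$ through short horocycles tends to zero. It is therefore the Laplacian of a function that is smooth on the compactified surface, and adding this function to $g_0$ gives $g$.

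The function $\Phi=f-g$ on $\HH$ has bounded gradient and $\nabla^2\Phi=\frac23$. For small real $\lambda$ of either sign, we get $\nabla^2e^{\lambda\Phi}\le\mu e^{\lambda\Phi}$ with $\mu=\frac23\lambda+C\lambda^2$. So the mean $m(r)$ of $e^{\lambda\Phi}$ over the circle of radius $r$ about $i$ satisfies $m''+\coth(r)\,m'\le\mu m$. Define $\nu=\frac23\lambda+O(\lambda^2)$ by $\nu(\nu+1)=\mu$. The corresponding equation has the positive solution
\[
m_0(r)=\frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos\theta)^\nu\,d\theta=O(e^{\nu r}).
\]
The function $\sinh(r)(m'm_0-mm_0')$ vanishes at $0$ and is non-increasing. Hence $m/m_0$ is non-increasing, and $m(r)=O(e^{\nu r})$. By Markov's inequality, with $|\lambda|$ small compared to $\eta$, the proportion of the circle on which $|\Phi-\frac23r|>\eta r/2$ is $O(e^{-cr})$ for some $c=c(\eta)>0$.

For $N\in H$ we have $\operatorname{dist}(i,Ni)=2\log\|N\|$ and $\Phi(Ni)=2\log\|\rho(N)\|+O(1)$. The function $\Phi$ is Lipschitz, and the balls of radius $2$ about the points $Ni$ have bounded overlap. So the number of $N$ with $r\le2\log\|N\|\le r+1$ that violate \eqref{eq:good} is $O(e^{(1-c)r})$. Any $\sigma\in(1-c,1)$ works.
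\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:typical}]
Fix a small $\eta>0$. We have $\|N_n\|\asymp|v_n|$. Also $\xi$ lies within $O(|v_n|^{-2})$ of the slope of $v_n$, which is one of boundedly many vectors determined by $N_n$. By Proposition~\ref{prop:LD}, the slopes for which infinitely many $N_n$ violate \eqref{eq:good} form a set of dimension less than $1$. By Jarn\'ik's theorem, so do those with $a_{n+1}>|v_n|^\eta$ infinitely often. Let $\xi$ be an irrational outside both sets, and let $n$ be large.

Put $\rho_n=\rho(N_n)$, and let $\psi_n$ be a unit row vector with $|\psi_n\rho_n|=\|\rho_n\|^{-1}$. By Lemma~\ref{lem:fan},
\[
|\det(\psi_n,\psi_{n+1})|=|\det(\psi_n\rho_{n+1},\psi_{n+1}\rho_{n+1})|\lesssim\frac{a_{n+1}}{\|\rho_n\|\,\|\rho_{n+1}\|}\le|v_n|^{-4/3+O(\eta)} .
\]
So for suitable signs $\psi_n$ converges to a unit vector $\phi=(\alpha,\beta)$, with $|\phi-\psi_n|\le|v_n|^{-4/3+O(\eta)}$. By \eqref{eq:En}, $E_n(\phi)\le|v_n|^{-2/3+O(\eta)}$, which is summable. Proposition~\ref{prop:stable} now proves (2), and shows that $\alpha\ne0$.

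Since $|\alpha|=|\det(\phi\rho_n,\phi_0\rho_n)|\lesssim E_n(\phi)D_n$ and $D_n\lesssim\|\rho_n\|$, we have $D_n=|v_n|^{2/3+O(\eta)}$. By Theorem~\ref{thm:main}(2), every segment of large length $T$ has diameter $T^{2/3+O(\eta)}$. Letting $\eta\to0$ along a sequence proves \eqref{eq:rate} for almost every $\xi$.
\end{proof}

\subsection{Counting periodic and ergodic directions}

We use three facts about a non-elementary Fuchsian group with critical exponent $\delta$. None of them requires finite generation.
\begin{itemize}
\item The conical limit set has Hausdorff dimension $\delta$ (Bishop--Jones \cite{BJ}).
\item The number of elements of norm at most $R$ is $R^{2\delta+o(1)}$ (Roblin \cite{roblin}).
\item The bottom of the $L^2$ spectrum of the quotient is $\delta(1-\delta)$ if $\delta\ge\frac12$, and $\frac14$ otherwise (Elstrodt, Patterson, Sullivan; see \cite{sullivan}).
\end{itemize}

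\begin{proof}[Proof of Theorem~\ref{thm:count}]
The last two inequalities follow from the first fact and Theorems~\ref{thm:erg}(1) and~\ref{thm:typical}(2).

For the lower bound on $\delta$, use $P$ to identify $\mathcal N\backslash\HH$ with $\HH$. This preserves Dirichlet integrals. The area of $\mathcal N\backslash\HH$ becomes a measure $\omega$ on $\HH$ that is invariant under the lattice $\mathrm P\rho(H)$, and gives mass $3\pi$ to a fundamental domain of hyperbolic area $2\pi$. Let $f$ be a smooth compactly supported function on $\HH$ with Rayleigh quotient less than $\frac14+\eta$. By unfolding, the average of $\int f(g^{-1}z)^2\,d\omega(z)$ over $g\in\mathrm P\rho(H)\backslash\PSL_2(\RR)$ is $\frac32\|f\|_2^2$. So some translate of $f$ has Rayleigh quotient at most $\frac23(\frac14+\eta)$ on $\mathcal N\backslash\HH$. The bottom of the spectrum of $\mathcal N\backslash\HH$ is therefore at most $\frac16$. Since $\mathcal N\le\Gamma$, the third fact gives $\delta\ge\frac12+\frac1{2\sqrt3}$.

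Let $n(R)$ count the vectors of $\Gamma\cdot(1,0)$ of length at most $R$. The elements of $\Gamma$ with a given first column $v$ form a coset of $\langle A\rangle$. One of them has norm $\lesssim|v|$, and $O(R/|v|)$ of them have norm at most $R$. By the second fact, $n(R)\le R^{2\delta+o(1)}$. Splitting the following sum at $|v|=R^{1-\eta}$ gives
\[
R^{2\delta+o(1)}\lesssim\sum_{v\in\Gamma\cdot(1,0),\ |v|\le R}\frac R{|v|}\le R^\eta n(R)+R^{2\delta-\eta(2\delta-1)+o(1)} .
\]
Since $2\delta>1$, it follows that $n(R)\ge R^{2\delta-\eta+o(1)}$ for every $\eta\in(0,1)$.
\end{proof}

\end{document}
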